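\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof} }{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sharp Bounds for the Neighborliness of Random Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, to leading order, how many random measurements $\ell_1$ minimization needs in order to recover all $s$-sparse vectors in $\R^n$ simultaneously. Equivalently, we determine the neighborliness of the polytope spanned by $n$ random points in $\R^m$ when $n/m\to\infty$. Donoho and Tanner showed that about $2e\,s\log(n/m)$ Gaussian measurements suffice, while the necessary condition given by a single vector is smaller by a factor of $e$. We prove that $2e$ is the true constant. In the Gaussian ensemble this holds at every sparsity level, including fixed $s$. We also prove that the constant is universal. It is the same for random sign matrices, and for entries with just over four moments, under growth conditions on $n$. The analysis starts from the least-squares dual multiplier and its independence from the columns off the support, and it combines volume estimates with a second moment calculation.
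\end{abstract}

{\bf Keywords.} $\ell_1$-norm minimization, neighborly polytopes, strong threshold, duality, universality.

\section{Introduction}

Compressed sensing guarantees that sparse vectors can be computed from few random measurements by linear programming \cite{CT05,Don06a}. The guarantees come in two kinds. One concerns a vector fixed before the measurement matrix is drawn. The other asks that a single matrix serve every sparse vector, which amounts to asking that a certain random polytope be neighborly \cite{Don06b}. For $s$-sparse vectors in $\R^n$, both kinds call for on the order of $s\log(n/s)$ measurements.

For a fixed vector the constant is known. The transition, called the \emph{weak threshold}, occurs at about $2s\log(n/s)$ Gaussian measurements when $s\ll n$ \cite{DT09}. In the proportional regime its location is known to be insensitive to the law of the entries \cite{BLM15,OT18}.

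The \emph{strong threshold}, for all vectors at once, is less well understood. Building on \cite{AS92,VS92,Don06b}, Donoho and Tanner \cite{DT09} proved that the constant $2e$ suffices for Gaussian matrices with subexponentially many columns. They bound the expected number of faces lost under a random projection. This cannot show that $2e$ is necessary, because a large expectation may be produced by rare matrices. The comparison inequalities of \cite{Sto13} also give sufficient conditions only. We know of no earlier proof that any constant above $2$ is necessary. Outside the Gaussian ensemble, the results we know give only the order of magnitude \cite{MPT07,ALPT11,LM17}.

We close this gap, starting from an observation of Cand\`es and Recht \cite{CR13} about a fixed vector. They note that the least-squares multiplier of Fuchs \cite{Fuchs04} is independent of the columns off the support, and that its squared length is an inverse chi-squared variable. Their failure probability is far too large for a union bound over supports. However, the same two facts describe \emph{all} the dual multipliers, and they turn the existence of a certificate into a question about volume.

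To state the results, let $\Phi$ be an $m\times n$ matrix with columns $a_1,\dots,a_n$, and consider the program
\begin{equation}\label{eq:bp}
\mbox{minimize}\quad\|x\|_1\qquad\mbox{subject to}\quad\Phi x=\Phi x_0 .
\end{equation}
Let $s_*(\Phi)$ be the largest $s$ such that every $s$-sparse $x_0$ is the unique solution of \eqref{eq:bp}. This is the neighborliness of the symmetric polytope $\conv\{\pm a_j\}$ \cite{Don06b}. Let $s_+(\Phi)$ be the neighborliness of $\conv\{a_j\}$. That is, $s_+$ is the largest $s<n$ such that any set of at most $s$ columns lies on a hyperplane that has all the other columns strictly on one side. We always have $s_*\le s_+$ (Lemma~\ref{lem:basic}). Throughout,
\[
L=\log(n/m),
\]
and ``with high probability'' means with probability tending to one as $m\to\infty$.

\begin{theorem}\label{thm:gauss}
Let $\Phi$ have i.i.d.\ standard Gaussian entries.
\begin{itemize}
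\item Let $\beta>1$ and $1\le s\le n$. If
\[
m\ \ge\ \beta e\,s\Bigl(1+\sqrt{2\log(2en/s)}\Bigr)^2+s,
\]
then $s_*(\Phi)\ge s$ with probability at least $1-m^2\beta^{-0.3(m-s)}$.
\item Let $\eps\in(0,1)$, and let $m\to\infty$ and $n/m\to\infty$. If $s\ge(1+\eps)\,m/(2eL)$, then $s_+(\Phi)<s$ with high probability.
\end{itemize}
\end{theorem}

The two parts match. When $n/m\to\infty$ and $\log n=o(m)$, both $s_*$ and $s_+$ equal $(1+o(1))m/(2eL)$ with high probability. When $s$ is fixed and $n=\lfloor e^{\alpha m}\rfloor$, the polytopes are $s$-neighborly with high probability if $\alpha<1/(2es)$, and with vanishing probability if $\alpha>1/(2es)$. The leading constant in the first part is that of \cite{DT09}. We include this part for its explicit form, which also covers exponentially large $n$.

Our second result is that the threshold does not depend on the law of the entries.

\begin{theorem}\label{thm:univ}
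Let the entries of $\Phi$ be i.i.d.\ copies of a fixed random variable $\xi$ with mean $0$ and variance $1$. Let $m\to\infty$ and $n/m\to\infty$, and assume one of the following:
\begin{itemize}
\item[(a)] $\xi$ is subgaussian and $\log n=o(m/\log m)$;
\item[(b)] $\E|\xi|^p<\infty$ for some $p>4$, and $n=O(m^{p/2-1})$.
\end{itemize}
Then, in probability,
\[
\frac{2eL}{m}\,s_*(\Phi)\to1\qquad\mbox{and}\qquad\frac{2eL}{m}\,s_+(\Phi)\to1 .
\]
\end{theorem}

Taking $\xi=\pm1$ gives the neighborliness of the convex hull of $n$ random vertices of the cube, that is, of a random $0/1$ polytope.

A heuristic explains the number $e$. Seen in a typical direction, the hull of the columns resembles a ball of radius $\sqrt{2L}$. The centroid of $s$ columns has squared length at most $xm/s$, for $x<1$, with probability about $e^{-m(x-1-\log x)/2}$. It falls in the ball when $x=2sL/m$. There are about $e^{sL}=e^{mx/2}$ centroids, and the two exponents balance at $x=1/e$.

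Section~\ref{sec:setup} develops the tools shared by all the proofs. Section~\ref{sec:bounds} proves recovery and failure, first for Gaussian entries and then in general. Section~\ref{sec:disc} describes what remains open.

\section{Dual Multipliers and Volume}\label{sec:setup}

We write $\Phi_T$ for the columns indexed by $T$, $B$ for the Euclidean unit ball, $\gamma_k$ for the standard Gaussian measure on $\R^k$, and $\varphi$ for the standard normal density. For a standard normal $g$ and $u\ge0$, we use the bounds
\begin{equation}\label{eq:mills}
\sqrt{\frac2\pi}\;\frac{e^{-u^2/2}}{1+u}\ \le\ \P(|g|>u)\ \le\ e^{-u^2/2}.
\end{equation}
Gaussian concentration, chi-squared tail bounds and the Efron--Stein inequality can be found in \cite{BLM13}.

\subsection{Certificates and Faces}

\begin{definition}
Let $T\subset\{1,\dots,n\}$ and $\sigma\in\{\pm1\}^T$. A \emph{certificate} for $(T,\sigma)$ is a vector $q\in\R^m$ with $\ip{q}{a_j}=\sigma_j$ for $j\in T$ and $|\ip{q}{a_j}|<1$ for $j\notin T$.
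\end{definition}

We will use the null space property \cite[Chapter 4]{FR13}: $s_*\ge s$ if and only if
\begin{equation}\label{eq:nsp}
\|h_T\|_1<\|h_{T^c}\|_1\qquad\mbox{for all nonzero }h\in\ker\Phi\mbox{ and all }|T|\le s .
\end{equation}
The following facts are standard.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $\Phi_T$ is injective and $(T,\sigma)$ has a certificate for all $|T|=s$ and all $\sigma$, then $s_*\ge s$.
\item If $n>m$, then $s_*\le s_+$.
\item If the centroid of $s$ columns lies in the convex hull of the other columns, then $s_+<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given an $s$-sparse $x_0$, take $(T,\sigma)$ consistent with its support and signs. Any feasible $x$ obeys $\|x\|_1\ge\ip{\Phi^*q}{x}=\|x_0\|_1$. Equality forces $x$ to be supported on $T$, and then $x=x_0$.

(2) Let $1\le|T|\le s_*$. A point common to the affine hull of the columns in $T$ and the convex hull of the others would give $h\in\ker\Phi$ with $\|h_T\|_1\ge1=\|h_{T^c}\|_1$, contradicting \eqref{eq:nsp}. So the two sets are disjoint. Some hyperplane then contains the first and has the second strictly on one side.

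(3) A hyperplane containing the $s$ columns contains their centroid, so it cannot have all the others strictly on one side.
\end{proof}

\subsection{From the Least-Squares Multiplier to All Multipliers}

The next proposition is the form in which we use the argument of \cite{CR13}. Identities of this kind are also known in stochastic geometry; see \cite{KZ20}.

\begin{proposition}\label{prop:reduction}
Let $\Phi$ be Gaussian, fix $(T,\sigma)$ with $|T|=s\le m$, and put $k=m-s+1$. Let $K$ be the symmetric convex hull of $n-s$ independent standard Gaussian vectors in $\R^k$. Then
\[
\P\bigl[(T,\sigma)\mbox{ has no certificate}\bigr]=\E\gamma_k(\sqrt s\,K).
\]
\end{proposition}

\begin{proof}
By symmetry, assume that $\sigma$ is the all-ones vector. Almost surely $\Phi_T$ is injective, and the least-squares multiplier is $q_0=\Phi_T(\Phi_T^*\Phi_T)^{-1}\sigma$. Let $V$ be the orthogonal complement of the differences $a_i-a_j$, $i,j\in T$. It has dimension $k$. All the columns in $T$ have the same projection $z$ on $V$, namely $z=q_0/\|q_0\|_2^2$.

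The solutions of $\Phi_T^*q=\sigma$ are exactly the vectors $q\in V$ with $\ip{q}{z}=1$. By separation, one of them is a certificate if and only if
\[
z\notin\conv\{\pm P_Va_j:\ j\notin T\}.
\]
The centroid of the columns in $T$ is independent of their differences. Hence, given $V$, the vector $\sqrt s\,z$ is standard Gaussian in $V$. (This contains the chi-squared law of $s/\|q_0\|_2^2$ used in \cite{CR13}.) Given $V$, the vectors $P_Va_j$, $j\notin T$, are also standard Gaussian in $V$, independent of each other and of $z$.
\end{proof}

\subsection{Landing In and Out of a Polytope}

To show that a random point avoids a set, we will only use the volume of the set. Here $\|\cdot\|_e$ denotes the norm of $L^p(\R)$ with $p=e$.

\begin{lemma}\label{lem:holder}
Let $Y\in\R^k$ have i.i.d.\ coordinates with density $f$. For every Borel set $D$,
\[
\P(Y\in D)\le\left(\frac{\vol D}{(2\pi)^{k/2}}\right)^{1-1/e}e^{-k/(2e)}\left(\frac{\|f\|_e}{\|\varphi\|_e}\right)^k .
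\]
\end{lemma}

\begin{proof}
H\"older's inequality gives $\P(Y\in D)\le(\vol D)^{1-1/e}\|f\|_e^k$, and direct integration gives $\|\varphi\|_e=(2\pi)^{-(1-1/e)/2}e^{-1/(2e)}$.
\end{proof}

To show that a point lies in a random polytope, we use its depth, as in \cite{DFM92,HLO23}:
\[
\operatorname{depth}(\theta)=\inf_{\|u\|_2=1}\P\bigl[\ip{a_1-\theta}{u}\ge0\bigr].
\]

\begin{lemma}\label{lem:depth}
Let the columns be i.i.d., let $m\to\infty$ and $n/m\to\infty$, and fix $\eta\in(0,1)$. With high probability, the convex hull of the last $\lceil n/2\rceil$ columns contains every $\theta$ whose depth is at least $e^{-(1-\eta)L}$.
\end{lemma}

\begin{proof}
Closed halfspaces in $\R^m$ have VC dimension $m+1$. The $\epsilon$-net theorem \cite{BEHW89} then says the following for an absolute constant $C$. With probability at least $1-e^{-m}$, a sample of size at least $C(m/\alpha)\log(2/\alpha)$ meets every closed halfspace of probability at least $\alpha$. For $\alpha=e^{-(1-\eta)L}$, this sample size is eventually below $me^L/2=n/2$. A point outside the hull lies on the boundary of a closed halfspace that misses the sample, so its depth is less than $\alpha$.
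\end{proof}

\section{Bounds}\label{sec:bounds}

\subsection{Recovery in the Gaussian Ensemble}

We first estimate the volume of $K$ by summing over facets, as in \cite{Efron65}.

\begin{lemma}\label{lem:gaussvol}
Let $K$ be the symmetric convex hull of $N\ge k$ independent standard Gaussian vectors in $\R^k$. If $t\ge\sqrt{2\log(2eN/k)}$, then
\[
\E\vol K\le\Bigl(1+\frac{kt^2}2\Bigr)\left(\frac{2\pi e(1+t)^2}{k}\right)^{k/2}.
\]
\end{lemma}

\begin{proof}
Almost surely each facet is spanned by one of the $2^k\binom Nk$ signed $k$-tuples of the vectors. Take such a tuple, let $G$ be its matrix, and let $U$ be the distance from its affine hull to the origin. Put $p(u)=\P(|g|>u)$. Given $G$, the tuple spans a facet with probability $(1-p(U))^{N-k}$, and the cone over it has volume $|\det G|/k!$.

Multiply $G$ on the right by a fixed orthogonal matrix whose first column is constant. The result has independent standard Gaussian columns, the first of which is $\sqrt k$ times the centroid of the tuple. It follows that $|\det G|=\sqrt k\,U\Delta$, where $\Delta$ is the $(k-1)$-dimensional volume spanned by the remaining columns. Moreover $\sqrt k\,U$ has the law of $|g|$ and is independent of $\Delta$. Since $\E(\det G)^2=k!$, we get $\E\Delta\le\sqrt{\pi k!/2}$. Therefore
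\[
\E\vol K\le\frac{2^k}{\sqrt{k!}}\binom Nk\int_0^\infty ku\,e^{-ku^2/2}(1-p(u))^{N-k}\,du .
\]
The range $u>t$ contributes at most $(2eN/k)^ke^{-kt^2/2}/\sqrt{k!}\le1/\sqrt{k!}$. For $u\le t$, \eqref{eq:mills} gives $e^{-u^2/2}\le\sqrt{\pi/2}\,(1+t)p(u)$. Since $\binom Nkp^k(1-p)^{N-k}\le1$, this range contributes at most
\[
\frac{kt^2}{2}\cdot\frac{(2\pi)^{k/2}(1+t)^k}{\sqrt{k!}} .
\]
The bound $k!\ge(k/e)^k$ finishes the proof.
\end{proof}

We now prove the first part of Theorem~\ref{thm:gauss}. Set $t=\sqrt{2\log(2en/s)}$ and $k=m-s+1$. The hypothesis gives $k\ge\beta es(1+t)^2$. In particular $k\ge s$ and $1+kt^2/2\le m^2$. Lemma~\ref{lem:gaussvol} yields
\[
\E\vol(\sqrt s\,K)\le m^2(2\pi/\beta)^{k/2},
\]
and this holds trivially if $n-s<k$. By Proposition~\ref{prop:reduction}, Lemma~\ref{lem:holder} and Jensen's inequality, a given pair $(T,\sigma)$ lacks a certificate with probability at most
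\[
m^2\beta^{-(1-1/e)k/2}e^{-k/(2e)} .
\]
There are at most $(2en/s)^s=e^{st^2/2}\le e^{k/(2e)}$ pairs, and $(1-1/e)/2>0.3$. The union bound and Lemma~\ref{lem:basic} give the claim.

\subsection{Failure in the Gaussian Ensemble}\label{sec:gaussfail}

It suffices to treat
\begin{equation}\label{eq:sfail}
s=\left\lceil\frac{(1+\eps)m}{2eL}\right\rceil=o(m).
\end{equation}
From the first $\lfloor n/2\rfloor$ columns, form $s$ disjoint groups of $N=\lfloor n/(2s)\rfloor$ columns each. For large $m$ we have $N\ge n/m$, and so
\begin{equation}\label{eq:entropy}
N^s\ge e^{sL}\ge e^{m/(2e)} .
\end{equation}
Let $\cT$ be the family of the $N^s$ sets that contain one column from each group. Put
\[
b(T)=\frac1{\sqrt s}\sum_{j\in T}a_j,\qquad F=\min_{T\in\cT}\|b(T)\|_2 .
\]

We will show that $F$ is as small as the heuristic in the introduction predicts. The device of following a crude second moment bound by concentration is due to Frieze \cite{Frieze90}. Related overlap calculations appear in sparse regression \cite{GZ22}. The main point is the following inequality.

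\begin{lemma}\label{lem:pair}
Let $b,b'$ be jointly Gaussian standard vectors in $\R^m$ with cross-covariance $\rho I$, where $0\le\rho\le1$. Then
\[
\P\bigl[\|b\|_2^2\le m/e,\ \|b'\|_2^2\le m/e\bigr]\le\exp\left(-\frac{(2-\rho)m}{2e}\right).
\]
\end{lemma}

\begin{proof}
For $\lambda\ge0$, the probability is at most
\[
e^{\lambda m/e}\,\E e^{-\lambda(\|b\|_2^2+\|b'\|_2^2)/2}
=e^{\lambda m/e}\bigl[(1+\lambda(1+\rho))(1+\lambda(1-\rho))\bigr]^{-m/2}.
\]
Choose $\lambda=(e-1)/(1+\rho)$ and write $\tau=(1-\rho)/(1+\rho)\in[0,1]$. The right side becomes $\exp\bigl(-\frac m2[\frac{2-\rho}{e}+\psi(\tau)]\bigr)$, where
\[
\psi(\tau)=\log(1+(e-1)\tau)-\Bigl(1-\frac1e\Bigr)\tau-\frac{2\tau}{e(1+\tau)} .
\]
We have $\psi(0)=\psi(1)=0$. Since $1+(e-1)\tau\le e(1+\tau)/2$ on $[0,1]$ and $(e-1)^2>e$,
\[
\psi''(\tau)=-\frac{(e-1)^2}{(1+(e-1)\tau)^2}+\frac4{e(1+\tau)^3}
\le\frac4{e(1+\tau)^2}\left(1-\frac{(e-1)^2}{e}\right)<0 .
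\]
Thus $\psi$ is concave, and hence nonnegative on $[0,1]$.
\end{proof}

\begin{proposition}\label{prop:short}
In the Gaussian ensemble, $\E F^2\le m/e+o(m)$, and $F^2\le m/e+o(m)$ with high probability.
\end{proposition}

\begin{proof}
Let $X$ count the sets $T\in\cT$ with $\|b(T)\|_2^2\le m/e$. By Cram\'er's theorem for the chi-squared distribution, each $T$ is counted with probability $e^{-m/(2e)+o(m)}$. A given $T$ shares exactly $\ell$ columns with at most $2^sN^{s-\ell}$ members of $\cT$, and each such pair has $\rho=\ell/s$. Lemma~\ref{lem:pair} and \eqref{eq:entropy} give
\[
\frac{\E X^2}{(\E X)^2}\le e^{o(m)}\sum_{\ell=0}^s2^sN^{-\ell}\exp\left(\frac\ell s\cdot\frac m{2e}\right)\le(s+1)2^se^{o(m)}=e^{o(m)} .
\]
By the Cauchy--Schwarz inequality, $\P[F\le\sqrt{m/e}]\ge e^{-o(m)}$.

The function $F$ is $1$-Lipschitz in $\Phi$ for the Frobenius norm. So $\P[F\le\E F-u]\le e^{-u^2/2}$ for $u\ge0$, and $\operatorname{Var}F\le1$. The first inequality forces $\E F\le\sqrt{m/e}+o(\sqrt m)$. The second then gives both claims.
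\end{proof}

Let $T$ attain the minimum, and let $\theta=b(T)/\sqrt s$ be its centroid. With high probability,
\[
\|\theta\|_2^2\le(1+o(1))\frac m{es}\le(1+o(1))\frac{2L}{1+\eps}\le2(1-\eps/3)L .
\]
The depth of $\theta$ is $\P(g\ge\|\theta\|_2)$, which by \eqref{eq:mills} exceeds $e^{-(1-\eps/4)L}$ once $L$ is large. By Lemma~\ref{lem:depth}, $\theta$ lies in the convex hull of the last $\lceil n/2\rceil$ columns, and none of these is in $T$. Lemma~\ref{lem:basic} gives $s_+<s$, which completes the proof of Theorem~\ref{thm:gauss}.

\subsection{Recovery in General Ensembles}\label{sec:genrec}

From now on we work under the hypotheses of Theorem~\ref{thm:univ}, and constants may depend on the law of $\xi$. In both cases $\E\xi^4<\infty$ and $L=o(m)$. Moreover, for every fixed $\delta>0$,
\begin{align}
n\,\P\bigl[\|a_1\|_2>(1+\delta)\sqrt m\bigr]&\to0,\label{eq:H1}\\
m\,\P\bigl[|\xi_1+\dots+\xi_s|>\delta s\bigr]&\to0\qquad\mbox{if }s\ge m/(2eL),\label{eq:H2}
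\end{align}
where the $\xi_i$ are independent copies of $\xi$.

In case (a), these follow from the Bernstein and Hoeffding inequalities, because $s/\log m\to\infty$. In case (b), we use a theorem of Baum and Katz \cite{BK65}: a sum of $m$ i.i.d.\ centered variables with a finite moment of order $r\ge1$ exceeds $\delta m$ in absolute value with probability $o(m^{1-r})$. Applied to $\xi^2-1$ with $r=p/2$, this gives \eqref{eq:H1}. The probability in \eqref{eq:H2} is $O(s^{-2})$ by the fourth moment, and $L=O(\log m)$.

Without rotation invariance we lose Proposition~\ref{prop:reduction}, but the columns on and off the support remain independent. We replace Lemma~\ref{lem:gaussvol} by a deterministic estimate. Its proof is the argument of Gluskin \cite{Gluskin89} (see also \cite{BP90}), arranged so as to keep the sharp constant.

\begin{lemma}\label{lem:detvol}
Fix $\delta\in(0,1/4]$, let $n\ge m\ge m_0(\delta)$, and put $t=\sqrt{2\log(16n/(\delta^2m))}$. Let $K$ be the symmetric convex hull of at most $n$ vectors of length at most $\sqrt m$ in $\R^m$. Then, for every $\rho>0$,
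\[
\vol(K+\rho B)\le\left(\frac{2\pi e^{1+2\delta}(t+2\rho)^2}{m}\right)^{m/2}.
\]
\end{lemma}

\begin{proof}
Let $W=\{q:\sup_{z\in K}\ip qz\le t\sqrt m\}$, an intersection of at most $n$ symmetric slabs. By \v Sid\'ak's inequality \cite{Sidak67}, its Gaussian measure is at least the product of the measures of the slabs. So
\[
\gamma_m(W)\ge(1-e^{-t^2/2})^n\ge e^{-\delta^2m/8}.
\]
Let $W'$ be the part of $W$ where $(1-\delta)m\le\|q\|_2^2\le4m$. The rest of $W$ has Gaussian measure at most $e^{-\delta^2m/4}+e^{-m/2}$. Bounding the Gaussian density on $W'$, we get, for large $m$,
\[
\vol W'\ge\tfrac12e^{-\delta^2m/8}(2\pi e^{1-\delta})^{m/2}\ge(2\pi e^{1-2\delta})^{m/2}.
\]
Now $W'$ is contained in $(t+2\rho)\sqrt m$ times the polar of $K+\rho B$. The Blaschke--Santal\'o inequality \cite{Schneider14} states that $\vol D\cdot\vol D^\circ\le(\vol B)^2$ for every symmetric convex body $D$. Together with $\vol B\le(2\pi e/m)^{m/2}$, it gives the result.
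\end{proof}

We also need to know that vectors in the kernel are spread out. This comes from Lecu\'e and Mendelson \cite{LM17}; see also Maurey's empirical method, which the proof uses.

\begin{lemma}\label{lem:kernel}
There is a constant $C_0$ such that, with high probability, every $h\in\ker\Phi$ satisfies $\|h\|_2^2\le C_0(L/m)\|h\|_1^2$.
\end{lemma}

\begin{proof}
By the Paley--Zygmund inequality, a row of $\Phi$ has inner product at least $1/2$ in absolute value with any given unit vector, with probability bounded below. Under this condition, \cite[Section 2]{LM17} provides constants $c_1,c_2>0$ with the following property. If $\ell\log(en/\ell)\le c_1m$, then with high probability $\|\Phi v\|_2^2\ge c_2m\|v\|_2^2$ for all $\ell$-sparse $v$. We may take $\ell=\lfloor c_1m/(2L)\rfloor$. By \eqref{eq:H1}, we may also assume that all columns have length at most $2\sqrt m$.

Let $h\in\ker\Phi$ with $\|h\|_1=1$. Draw $\ell$ independent vectors, each equal to the $j$th coordinate vector times $\operatorname{sgn}(h_j)$ with probability $|h_j|$, and let $v$ be their average. Then $\E v=h$ and $\Phi h=0$, so
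\[
c_2m\|h\|_2^2\le c_2m\,\E\|v\|_2^2\le\E\|\Phi v\|_2^2\le4m/\ell .
\]
\end{proof}

Fix $\eps\in(0,1)$ and let $s=\lfloor(1-\eps)m/(2eL)\rfloor$, which tends to infinity. We show that $s_*\ge s$ with high probability. Let $\delta\in(0,1/4]$ be a small constant, to be chosen in terms of $\eps$, and put $M=4C_0/\delta$. We work on the event that Lemma~\ref{lem:kernel} applies and that all columns have length at most $(1+\delta)\sqrt m$.

\paragraph{Reduction to finitely many vectors.}
Suppose that \eqref{eq:nsp} fails. Then some $h\in\ker\Phi$ has $\|h\|_1=2$ and $\|h_S\|_1\ge1$ for a set $S$ of size at most $s$. Let $T=\{j\in S:|h_j|\le M/s\}$. Since $\|h\|_2^2\le4C_0/s$, we have
\[
\|h_{S\setminus T}\|_1\le(s/M)\|h\|_2^2\le\delta .
\]
Hence $\|h_T\|_2\ge(1-\delta)/\sqrt s$ and $\|h_{T^c}\|_1\le1+\delta$. It follows that $\Phi h_T\in(1+\delta)K_T$, where
\[
K_T=\conv\bigl(\{0\}\cup\{\pm a_j:\ j\notin T,\ \|a_j\|_2\le(1+\delta)\sqrt m\}\bigr).
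\]

Next we use random rounding, as in \cite{Liv21}. Round the coordinates of $h_T$ independently, and without bias, to adjacent multiples of $\delta/s$. The result $v$ has $\E\|\Phi(v-h_T)\|_2^2\le\delta^2m/s$. So there is a vector $v$, supported on $T$ and with entries in $(\delta/s)\mathbb Z$, such that
\begin{equation}\label{eq:v}
\|v\|_\infty\le\frac{M+1}s,\qquad\|v\|_2\ge\frac{1-2\delta}{\sqrt s},
\end{equation}
and
\begin{equation}\label{eq:bad}
\Phi v\in(1+\delta)K_T+\delta\sqrt{m/s}\,B .
\end{equation}
Since $\log(en/s)=(1+o(1))L$ and $s=o(m)$, the number of pairs $(T,v)$ satisfying \eqref{eq:v} is at most
\begin{equation}\label{eq:count}
\left(\frac{en}s\right)^s\left(\frac{2(M+1)}\delta+1\right)^s=\exp\left(\frac{(1-\eps)m}{2e}+o(m)\right).
\end{equation}

\paragraph{The probability for one vector.}
Fix such a pair, and bound the unconditional probability of \eqref{eq:bad}. The vector $\Phi v$ is independent of $K_T$. Put $r=\|v\|_2\le(M+1)/\sqrt s$ and $\eta=\delta/(M+1)$. Let $G$ be an independent standard Gaussian vector, and set $Y=\Phi v/r+\eta G$. With probability at least $1/2$ we have $\|r\eta G\|_2\le2\delta\sqrt{m/s}$. Therefore \eqref{eq:bad} has probability at most $2\P(Y\in D)$, where
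\[
D=r^{-1}\bigl((1+\delta)K_T+3\delta\sqrt{m/s}\,B\bigr).
\]
Apply Lemma~\ref{lem:detvol} to $K_T/(1+\delta)$ with $\rho=3\delta\sqrt{m/s}$. This gives $\vol D\le(2\pi\kappa)^{m/2}$, with
\[
\kappa=e^{1+2\delta}\frac{(1+\delta)^4}{(1-2\delta)^2}\Bigl(t\sqrt{s/m}+6\delta\Bigr)^2 .
\]
Because $t^2s/m\to(1-\eps)/e$, we can choose $\delta$ so that $\kappa\le1$ for all large $m$.

The coordinates of $Y$ are i.i.d., with some density $f$. Let $f_0$ be the $N(0,1+\eta^2)$ density. By \eqref{eq:v} and the Berry--Esseen theorem, each coordinate of $\Phi v/r$ is within Kolmogorov distance $O(s^{-1/2})$ of a standard normal, uniformly in $v$. Convolving with the $N(0,\eta^2)$ density and integrating by parts shows that $\|f-f_0\|_\infty\to0$. As $\|f-f_0\|_1\le2$, we conclude that
\[
\|f\|_e\le\|f_0\|_e+o(1)\le\|\varphi\|_e+o(1).
\]
Lemma~\ref{lem:holder}, applied conditionally on $K_T$, now bounds the probability of \eqref{eq:bad} by $e^{-m/(2e)+o(m)}$, uniformly in $(T,v)$. By \eqref{eq:count}, the union bound tends to zero. Thus $s_*\ge s$ with high probability.

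\subsection{Failure in General Ensembles}

Fix $\eps\in(0,1)$, and take $s$, $\cT$ and $b(T)$ as in Section~\ref{sec:gaussfail}. Now $s\to\infty$, and $\log|\cT|\le m$ for large $m$. A short centroid is no longer enough, because depth also depends on direction. For sign matrices, for instance, the polytope lies inside the cube. We therefore look for a centroid that is short and also has small coordinates.

\begin{proposition}\label{prop:gibbs}
Fix $\delta,\delta'>0$. With high probability, some $T\in\cT$ has
\[
\|b(T)\|_2^2\le(1/e+\delta)m\qquad\mbox{and}\qquad\|b(T)\|_\infty\le\delta'\sqrt s .
\]
\end{proposition}

\begin{proof}
Put $\lambda=2/\delta$ and $Z=\sum_{T\in\cT}e^{-\lambda\|b(T)\|_2^2}$. We compare $\log Z$ with its Gaussian counterpart by Lindeberg's replacement method (see \cite{Chat06}), one row at a time.

Let $Z_i$ be the same sum with the $i$th coordinate of $b(T)$ omitted. Let $\langle\cdot\rangle_i$ denote the average over $\cT$ with weights proportional to the terms of $Z_i$. These weights do not depend on row $i$. We have $Z=Z_iR_i$, where
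\[
R_i=\bigl\langle e^{-\lambda b_i(T)^2}\bigr\rangle_i\in(0,1].
\]
Jensen's inequality gives $|\log R_i|\le\lambda\langle b_i(T)^2\rangle_i$. Hence, conditionally on the other rows,
\begin{equation}\label{eq:logR}
\E(\log R_i)^2\le\lambda^2\max_T\E b_i(T)^4\le C\lambda^2 .
\end{equation}
The Efron--Stein inequality then yields $\operatorname{Var}(\log Z)\le C\lambda^2m$.

Fix the other rows arbitrarily, and replace row $i$ by a standard Gaussian row. For each integer $k\ge1$, the moment $\E R_i^k$ is an average, over $T_1,\dots,T_k$, of
\[
\E\exp\Bigl(-\lambda\sum_{l=1}^kb_i(T_l)^2\Bigr).
\]
The function inside this expectation involves at most $ks$ entries of the row. Its third derivative in each of them is at most $C_{k,\lambda}s^{-3/2}$. Swapping the entries one by one, and using that the first two moments agree, we find that $\E R_i^k$ changes by $O_{k,\lambda}(s^{-1/2})$.

For $\tau\in(0,1)$, the function $\log\max(x,\tau)$ is a uniform limit of polynomials on $[0,1]$. By \eqref{eq:logR}, which also holds for the Gaussian row,
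\[
\E|\log R_i-\log\max(R_i,\tau)|\le\frac{C\lambda^2}{\log(1/\tau)} .
\]
So $\E\log R_i$ changes by $o(1)$, uniformly in the other rows. Replacing all $m$ rows therefore changes $\E\log Z$ by $o(m)$. In the Gaussian ensemble, $\E\log Z\ge-\lambda\E F^2\ge-\lambda m/e-o(m)$ by Proposition~\ref{prop:short}. With the variance bound, we conclude that in the original ensemble
\[
\log Z\ge-\lambda m/e-o(m)\qquad\mbox{with high probability.}
\]

Now draw a set $\widehat T\in\cT$ with probabilities $e^{-\lambda\|b(T)\|_2^2}/Z$. On the event just described,
\[
\P\bigl[\|b(\widehat T)\|_2^2>(1/e+\delta)m\ \big|\ \Phi\bigr]\le\frac{e^me^{-\lambda(1/e+\delta)m}}{Z}\le e^{-m+o(m)} .
\]
Also, an increasing and a decreasing function of $|b_i(T)|$ are negatively correlated under $\langle\cdot\rangle_i$. Consequently
\begin{align*}
\P\bigl[|b_i(\widehat T)|>\delta'\sqrt s\bigr]
&=\E\frac{\bigl\langle\mathbf 1\{|b_i(T)|>\delta'\sqrt s\}\,e^{-\lambda b_i(T)^2}\bigr\rangle_i}{\bigl\langle e^{-\lambda b_i(T)^2}\bigr\rangle_i}\\
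&\le\E\bigl\langle\mathbf 1\{|b_i(T)|>\delta'\sqrt s\}\bigr\rangle_i
=\P\bigl[|\xi_1+\dots+\xi_s|>\delta's\bigr].
\end{align*}
The sum of these probabilities over $i$ tends to zero by \eqref{eq:H2}. So $\widehat T$ has both properties with high probability.
\end{proof}

A change of measure shows that points with small coordinates are nearly as deep as in the Gaussian case.

\begin{lemma}\label{lem:tilt}
For every $\eta>0$ there are $\delta',c,C>0$, independent of $m$, such that $\|\theta\|_\infty\le\delta'$ implies
\[
\operatorname{depth}(\theta)\ge c\exp\bigl(-(1+\eta)\|\theta\|_2^2/2-C\|\theta\|_2\bigr).
\]
\end{lemma}

\begin{proof}
Truncating, centering and rescaling $\xi$ produces a bounded function $\zeta$ with
\[
\E\zeta(\xi)=0,\qquad\E\xi\zeta(\xi)=1,\qquad\E\zeta(\xi)^2\le1+\eta/2 .
\]
Take $\delta'\le1$ with $\delta'\|\zeta\|_\infty\le1/2$. Write $a_1=(\xi_1,\dots,\xi_m)$, and let $\Q$ have density $e^\Lambda=\prod_i(1+\theta_i\zeta(\xi_i))$ with respect to the law of $a_1$. Each factor lies in $[1/2,3/2]$. So under $\Q$ the coordinates are independent, with means $\theta_i$, variances at least $1/2$, and bounded fourth moments.

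For a unit vector $u$, the variable $Y=\ip{a_1-\theta}{u}$ is centered under $\Q$. H\"older's inequality gives
\[
\Q(Y\ge0)\ge\frac{(\E_\Q Y^2)^2}{4\,\E_\Q Y^4}\ge2c
\]
for a constant $c>0$.

For $|x|\le1/2$ we have $(1+x)\log(1+x)\le x+x^2/2+|x|^3$. After decreasing $\delta'$, this gives $\E_\Q\Lambda\le(1+\eta)\|\theta\|_2^2/2$. Also $\operatorname{Var}_\Q\Lambda\le4\|\zeta\|_\infty^2\|\theta\|_2^2$. By Chebyshev's inequality, for a suitable $C$, the event
\[
\bigl\{Y\ge0,\ \ \Lambda\le(1+\eta)\|\theta\|_2^2/2+C\|\theta\|_2\bigr\}
\]
has $\Q$-probability at least $c$. Integrating $e^{-\Lambda}$ over this event gives the bound.
\end{proof}

To finish, apply Lemma~\ref{lem:tilt} with $\eta=\eps/20$. Then apply Proposition~\ref{prop:gibbs} with the resulting $\delta'$ and with $\delta=\eps/20$. With high probability, the centroid $\theta=b(T)/\sqrt s$ of some $T\in\cT$ satisfies $\|\theta\|_\infty\le\delta'$ and, by \eqref{eq:sfail},
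\[
\|\theta\|_2^2\le\frac{1+e\eps/20}{1+\eps}\,2L\le2(1-\eps/3)L .
\]
Its depth exceeds $e^{-(1-\eps/4)L}$ once $L$ is large. Lemmas~\ref{lem:depth} and~\ref{lem:basic} then give $s_+<s$. Together with Section~\ref{sec:genrec} and $s_*\le s_+$, this proves Theorem~\ref{thm:univ}.

\section{Discussion}\label{sec:disc}

Our results allow $n/m$ to grow arbitrarily slowly, but they do not locate the strong threshold when $n/m$ is fixed. They show that the curve of Donoho and Tanner is correct to leading order as $m/n\to0$. At a fixed ratio, the weights within a support carry as much entropy as the choice of support, and the factors that we absorbed into $e^{o(m)}$ affect the answer.

The hypotheses of Theorem~\ref{thm:univ} enter only through the fourth moment, the condition $L=o(m)$, and \eqref{eq:H1}--\eqref{eq:H2}. The recovery half does not use \eqref{eq:H2}, so for subgaussian entries it holds whenever $\log n=o(m)$. For fixed $s$ there is no central limit theorem to appeal to, and we make no claim outside the Gaussian ensemble.

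The order $m/\log(n/m)$ is the best possible for any centrally symmetric polytope \cite{LN06}. Theorem~\ref{thm:univ} shows that changing the law of the entries, within the class considered, does not improve the constant. The best constant over all matrices is not determined here.

Finally, the argument of \cite{CR13} also covers low-rank matrices, and one may ask for the strong threshold of nuclear-norm minimization. There the supports form a manifold whose dimension is comparable to the number of measurements. Neither our union bound nor our overlap calculation stays sharp in that setting.

\end{document}
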